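\documentclass[10pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\dx{\,{\rm d}x}
\def\dt{\,{\rm d}t}
\def\ds{\,{\rm d}s}
\def\dd{\,{\rm d}}
\def\Tr{\operatorname{Tr}}

\title{A short proof of the well-posedness and the prefractal approximation of the mixed Westervelt problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Short proofs are given of the theorems of Dekkers, Rozanova-Pierrat and Teplyaev on the Westervelt equation with mixed boundary conditions: the well-posedness on Sobolev admissible domains of $\R^2$ or $\R^3$, and the convergence of the variational forms and of the solutions from prefractal to fractal domains. The approximation rests on one elementary inequality, by which the normalized surface measures of the prefractals converge geometrically in the dual norm of $W^{1,1}$. The Mosco convergence holds in the space where the forms are defined. We show that it fails in $L^2$, where it was originally stated.
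\end{abstract}

\section{Introduction}
We consider the Westervelt equation of nonlinear acoustics
\begin{equation}\label{West}
u_{tt}-c^2\Delta u-\nu\Delta u_t=\alpha\Phi(u)+f,\qquad \Phi(u):=uu_{tt}+u_t^2=\tfrac12(u^2)_{tt},
\end{equation}
with $c,\nu,\alpha>0$, on a bounded domain $\Omega$ whose boundary may be fractal. For a constant $a>0$, the boundary and initial conditions are
\begin{equation}\label{BC}
u|_{\Gamma_D}=0,\quad \frac{\partial u}{\partial n}\Big|_{\Gamma_N}=0,\quad \Big(\frac{\partial u}{\partial n}+au\Big)\Big|_{\Gamma_R}=0,\quad u(0)=u_0,\quad u_t(0)=u_1 .
\end{equation}

On smooth domains, the equation was solved for small data by energy methods in~\cite{KL} and by maximal regularity in~\cite{MW}. Dekkers, Rozanova-Pierrat and Teplyaev~\cite{DRT} obtained the well-posedness of \eqref{West}--\eqref{BC} on Sobolev admissible domains, where $H^2$ regularity is not available. For a self-similar Robin boundary $K$, approximated by polyhedral surfaces $K_m$, their main theorem is a Mosco type convergence of the variational forms. From it they deduce the convergence of the solutions. We reprove these three results as Theorems~\ref{ThWP}, \ref{ThMosco} and~\ref{ThConv}, using no result of~\cite{DRT}.

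The main difficulty is the Robin term, an integral against a measure $\mu_m$ on the moving surface $K_m$. Following Capitanelli~\cite{Cap1,Cap2}, it is treated in~\cite{DRT} by combining the weak convergence $\mu_m\to\mu$, a uniform growth bound for $\mu_m$, a uniform trace theorem in $H^\sigma$ for $\sigma<1$, a compact embedding into $H^\sigma$, and a regularization of the test function. Hinz, Rozanova-Pierrat and Teplyaev~\cite{HRT1,HRT2} developed this scheme for general upper regular measures; see also~\cite{ACH} for recent work on prefractal Robin problems. We replace the whole scheme by the inequality
\begin{equation}\label{Key}
\Big|\int g\dd\mu_m-\int g\dd\mu\Big|\le C(m+1)D^{-m}\int_{\R^n}|\nabla g|\dx ,
\end{equation}
where $D>1$ is the factor by which each iteration increases the area. Its proof uses that area and $\int|\nabla g|\dx$ scale in the same way. A product of two $H^1$ functions lies in $W^{1,1}$, so the Robin forms converge in norm, and the variational forms converge uniformly on bounded sets. It remains to check the weak continuity of one fixed form, which follows from $\Phi(u)=\frac12(u^2)_{tt}$.

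Inequality~\eqref{Key} is an analogue of Hutchinson's contraction estimate for Lipschitz test functions~\cite{Hut}. Rescaling a Poincar\'e inequality to each cell and summing over the generations is also the way traces are constructed on ramified domains in~\cite{AST,AT}. We do not know an earlier statement of~\eqref{Key}.

The well-posedness is shortened by known devices. Stampacchia's truncation~\cite{Sta} replaces the Moser iteration adapted in~\cite{DRT} from~\cite{Dan}. The unknown $u_t+c^2u/\nu$, used for instance in~\cite{KLM} for a related model, reduces the linear problem to the heat equation for all $p\ge2$ at once. This avoids both the Galerkin method and the second order maximal regularity theory of~\cite{CS}. The contraction principle replaces Sukhinin's theorem.

One assertion of~\cite{DRT} needs a correction. The Mosco convergence is stated there in $L^2(\R_+\times\Omega^*)$, where $\Omega^*$ contains all the domains, but the lim inf condition is examined only for sequences bounded in the smaller space $H(\Omega^*)$ defined in~\eqref{Hspace}. We prove it for these sequences and show that it is false without this restriction. The argument of~\cite{DRT} also invokes the compactness of $L^2(\R_+;H^1)\subset L^2(\R_+;L^p)$, which fails because of time translations. Our proof does not need it.

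Section~\ref{SecFA} fixes the framework and states the classical results that we use. Sections~\ref{SecP}, \ref{SecL} and~\ref{SecW} treat in turn the Poisson equation, the damped wave equation and the Westervelt equation. Section~\ref{SecA} contains the approximation results; the proof of Theorem~\ref{ThMosco} there is independent of Sections~\ref{SecP}--\ref{SecW}. The counterexample is in Appendix~\ref{App}.

\section{Functional framework and notations}\label{SecFA}
Throughout, $n=2$ or $3$ and functions are real valued. We write $|G|$ for the Lebesgue measure of a set $G$, $\|\cdot\|_p$ for the $L^p$ norm in space, and $(\cdot,\cdot)$ for the $L^2$ inner product.

\subsection{Sobolev admissible domains and traces}
\begin{definition}[Sobolev admissible domain~\cite{DRT}]
A domain $\Omega\subset\R^n$ is an extension domain if it has a bounded linear extension operator $H^1(\Omega)\to H^1(\R^n)$. It is Sobolev admissible if moreover $\partial\Omega$ is compact and is the support of a Borel measure $\mu$ such that, for some $d\in\,]n-2,n[$,
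$$\mu(B_r(x))\le Cr^d\qquad(x\in\partial\Omega,\ 0<r\le1).$$
\end{definition}
On an extension domain the restrictions of $C_c^\infty(\R^n)$ functions are dense in $H^1(\Omega)$, and $H^1(\Omega)\subset L^6(\Omega)$. If $\Omega$ is bounded, the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact. On a Sobolev admissible domain the boundary conditions are formulated with the trace, a bounded operator $\Tr:H^1(\Omega)\to L^2(\partial\Omega,\mu)$ which is the restriction for functions continuous on $\overline\Omega$~\cite[Chapter~7]{AH}, \cite{Bie}. We omit $\Tr$ in boundary integrals.

Let $\Omega$ be bounded and Sobolev admissible, with a Borel partition $\partial\Omega=\Gamma_D\cup\Gamma_N\cup\Gamma_R$ such that $\mu(\Gamma_D)>0$. Set
$$V=V(\Omega)=\{v\in H^1(\Omega):\Tr v=0\text{ on }\Gamma_D\},\qquad (u,v)_V=\int_\Omega\nabla u\cdot\nabla v\dx+a\int_{\Gamma_R}uv\dd\mu .$$
Since $V$ contains no nonzero constant, compactness gives the Poincar\'e inequality $\|v\|_2\le C\|\nabla v\|_2$ on $V$. Hence $\|\cdot\|_V$ is equivalent to the $H^1$ norm, and for some constant $S$
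\begin{equation}\label{Sob}
\|v\|_6\le S\|v\|_V\qquad(v\in V).
\end{equation}

If $\theta$ is piecewise affine and $1$-Lipschitz with $\theta(0)=0$, then for $v\in V$
\begin{equation}\label{Trunc}
\Tr\theta(v)=\theta(\Tr v),\qquad\theta(v)\in V,\qquad\|\theta(v)\|_V\le\|v\|_V .
\end{equation}
Indeed, if smooth functions $v_k$ tend to $v$ in $H^1$, then $\theta(v_k)\rightharpoonup\theta(v)$ in $H^1$. This gives the first assertion, and the other two follow from it.

\subsection{Two classical theorems}
A domain $\Omega$ is an $(\eps,\infty)$-domain if any $x,y\in\Omega$ are joined in $\Omega$ by an arc of length at most $|x-y|/\eps$ whose points $z$ satisfy $\operatorname{dist}(z,\partial\Omega)\ge\eps|x-z||y-z|/|x-y|$.
\begin{theorem}[Jones~\cite{Jones}]\label{ThJones}
A bounded $(\eps,\infty)$-domain has a linear extension operator to $\R^n$ which is bounded for the $H^1$ norms and for the $L^2$ norms. The bounds depend only on $n$, $\eps$ and a lower bound for the diameter.
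\end{theorem}
Both bounds hold for Jones' first order operator. Its values outside the domain are built from means over reflected Whitney cubes of comparable size and bounded overlap, so its $L^2$ bound involves no derivative.

\begin{theorem}[Lamberton~\cite{Lam}]\label{ThLam}
Let $A\ge0$ be self-adjoint on $L^2(\Omega)$, and suppose that $e^{-tA}$ is contractive for all $L^q$ norms, $1\le q\le\infty$. Let $1<p<\infty$ and $T<\infty$. Then $z(t)=\int_0^te^{-(t-s)A}g(s)\ds$ satisfies $\|z_t\|+\|Az\|\le C\|g\|$ for every $g\in L^p(0,T;L^p(\Omega))$, in the norm of this space.
\end{theorem}
For $p=2$ this is a consequence of the spectral theorem.

\section{The mixed problem for the Poisson equation}\label{SecP}
Let $A=-\Delta$ be the positive self-adjoint operator on $L^2(\Omega)$ defined by $(Au,v)=(u,v)_V$ for all $v\in V$. For $p\ge2$ let $\mathcal D_p=\{u\in\mathcal D(A):Au\in L^p(\Omega)\}$, with the norm $\|Au\|_p$.

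\begin{theorem}\label{ThInf}
Every $u\in\mathcal D_2$ satisfies $\|u\|_\infty\le7S^2|\Omega|^{1/6}\|Au\|_2$.
\end{theorem}
\begin{proof}
For $k\ge0$ put $v=(u-k)^+$, $\omega(k)=|\{u>k\}|$ and $h(k)=\|v\|_1=\int_k^\infty\omega$. By \eqref{Sob}, \eqref{Trunc} and H\"older's inequality,
$$S^{-2}\|v\|_6^2\le\|v\|_V^2\le(u,v)_V\le\|Au\|_2\,\omega^{1/3}\|v\|_6 .$$
With $L=S^2\|Au\|_2$ we get $h\le\omega^{5/6}\|v\|_6\le L\omega^{7/6}$. As $h'=-\omega$, this gives $(h^{1/7})'\le-\frac17L^{-6/7}$ almost everywhere on $\{h>0\}$. Since $h(0)\le L|\Omega|^{7/6}$, the function $h$ vanishes at $k=7L|\Omega|^{1/6}$. The same applies to $-u$.
\end{proof}

By~\eqref{Trunc} and the Beurling--Deny criteria~\cite[Sections~1.3--1.4]{Dav}, $e^{-tA}$ is contractive on every $L^q(\Omega)$, and strongly continuous for $q<\infty$. Thus Theorem~\ref{ThLam} applies. For $p\ge2$ the generator on $L^p(\Omega)\subset L^2(\Omega)$ is the part of $-A$ in $L^p(\Omega)$, and its domain is $\mathcal D_p$ by Theorem~\ref{ThInf}.

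\section{Well-posedness of the strongly damped wave equation}\label{SecL}
Fix $2\le p<\infty$, with $T=\infty$ if $p=2$ and $0<T<\infty$ if $p>2$. Set $Y=L^p(0,T;L^p(\Omega))$ and
$$X^p=W^{1,p}(0,T;\mathcal D_p)\cap W^{2,p}(0,T;L^p(\Omega)),\qquad\|u\|_{X^p}=\|Au\|_Y+\|Au_t\|_Y+\|u_{tt}\|_Y .$$
This norm is equivalent to the one in~\cite{DRT}, and either can be used below. The data are $f\in Y$, $u_0\in\mathcal D_p$ and $u_1\in Z$, where $Z=V$ if $p=2$ and $Z=\mathcal D_p$ if $p>2$. Their size is
$$\mathcal N=\|f\|_Y+\|Au_0\|_p+\|u_1\|_Z .$$

\begin{theorem}\label{ThLin}
The problem
\begin{equation}\label{Lin}
u_{tt}+c^2Au+\nu Au_t=f,\qquad u(0)=u_0,\quad u_t(0)=u_1
\end{equation}
has a unique solution in $X^p$, and $\|u\|_{X^p}\le C_1\mathcal N$. For $p=2$ and $\nu\le\nu_0$ one can take $C_1=C_2/\nu$, where $C_2$ depends only on $c$, $\nu_0$ and upper bounds for $S$ and $|\Omega|$.
\end{theorem}
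\begin{proof}
We first work on a finite time interval. With $b=c^2/\nu$ and $z=u_t+bu$, problem~\eqref{Lin} becomes
$$u_t=z-bu,\qquad z_t+\nu Az=f+b(z-bu),\qquad(u,z)(0)=(u_0,u_1+bu_0).$$
This system is a bounded perturbation of the generator $\operatorname{diag}(0,-\nu A)$ on $L^p\times L^p$. It therefore has a unique mild solution, and $\|u(t)\|_p+\|z(t)\|_p\le C\mathcal N$. So $z$ solves a heat equation with source in $Y$ and $z(0)\in Z$. We have $\|Ae^{-\nu tA}z(0)\|_Y\le C\|z(0)\|_Z$, by contractivity if $p>2$ and by the spectral theorem if $p=2$. Theorem~\ref{ThLam} then gives $\|z_t\|_Y+\|Az\|_Y\le C\mathcal N$. The formula $u(t)=e^{-bt}u_0+\int_0^te^{-b(t-s)}z(s)\ds$ yields $\|u\|_{X^p}\le C\mathcal N$.

For $p=2$ we need a bound independent of the length $\tau$ of the interval. Put $e=\|u_t\|_V^2+c^2\|Au\|_2^2$. Multiplying~\eqref{Lin} by $Au_t$ and by $Au$ gives respectively
\begin{gather*}
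e'+2\nu\|Au_t\|_2^2=2(f,Au_t)\le\nu\|Au_t\|_2^2+\nu^{-1}\|f\|_2^2,\\
c^2\int_0^\tau\|Au\|_2^2\dt=\int_0^\tau\big[(f-\nu Au_t,Au)+(u_t,Au_t)\big]\dt-\big[(u_t,Au)\big]_0^\tau .
\end{gather*}
The first line shows that $\sup e\le C\mathcal N^2/\nu$ and $\|Au_t\|_Y\le C\mathcal N/\nu$. By~\eqref{Sob}, $(u_t,Au_t)\le C\|Au_t\|_2^2$ and $|(u_t,Au)|\le Ce$. Hence the second line gives $\|Au\|_Y\le C\mathcal N/\nu$, and the equation bounds $u_{tt}$.
\end{proof}
The bound $\nu\le\nu_0$, left implicit in~\cite{DRT}, concerns only the form $C_2/\nu$ of the constant. It is needed there because $\|Au_0\|_2\le\|u\|_{X^2}$ forces $C_1\ge1$.

\section{Well-posedness of the Westervelt problem}\label{SecW}
A function $u\in X^p$ is a weak solution of \eqref{West}--\eqref{BC} if $u(0)=u_0$, $u_t(0)=u_1$ and
\begin{equation}\label{Weak}
\int_0^T\big[(u_{tt}-\alpha\Phi(u)-f,\phi)+(c^2u+\nu u_t,\phi)_V\big]\dt=0\quad\text{for all }\phi\in L^2(0,T;V).
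\end{equation}
By the definition of $A$, this is~\eqref{Lin} with the source $f+\alpha\Phi(u)$.

\begin{theorem}\label{ThWP}
Let $\Omega$ be a bounded Sobolev admissible domain, and let $C_1$ be a constant for which Theorem~\ref{ThLin} holds, for instance the smallest one. There is $r_*>0$ such that, if $0\le r<r_*$ and $\mathcal N\le r/C_1$, then \eqref{West}--\eqref{BC} has exactly one weak solution in $X^p$. It satisfies $\|u\|_{X^p}\le2r$. For $p=2$, the number $r_*$ depends only on $\alpha$, $C_1$ and upper bounds for $S$ and $|\Omega|$.
\end{theorem}
\begin{proof}
By Theorem~\ref{ThInf} and the embedding $W^{1,p}\subset L^\infty$ in time, $\|u\|_{X^p}$ controls $u$ in $L^\infty(L^\infty)$ and $u_t$ in $L^p(L^\infty)\cap L^\infty(L^p)$. As $(uv)_{tt}=u_{tt}v+2u_tv_t+uv_{tt}$, there is $M$ such that
$$\|u\|_{L^\infty(L^\infty)}\le M\|u\|_{X^p},\qquad\|(uv)_{tt}\|_Y\le M\|u\|_{X^p}\|v\|_{X^p}.$$
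For $p=2$ it depends only on upper bounds for $S$ and $|\Omega|$. Take $r_*=(2\alpha M\max(C_1,2))^{-1}$.

\textbf{Existence.} Let $\Lambda u$ solve~\eqref{Lin} with the source $f+\alpha\Phi(u)$, and put $q=2\alpha C_1Mr<1$. Note that $\Phi(u)-\Phi(v)=\frac12((u+v)(u-v))_{tt}$. On the closed ball of radius $2r$ in $X^p$ we therefore have
$$\|\Lambda u\|_{X^p}\le r+qr\le2r,\qquad\|\Lambda u-\Lambda v\|_{X^p}\le q\|u-v\|_{X^p}.$$
So $\Lambda$ has a fixed point $u$ in this ball, and $\alpha|u|\le\frac12$.

\textbf{Uniqueness.} Let $v\in X^p$ be another solution, of any size. Then $y=u-v$ solves
$$(1-\alpha u)y_{tt}+c^2Ay+\nu Ay_t=\alpha yv_{tt}+\alpha(u_t+v_t)y_t .$$
Multiply by $y_t$ and put $e=\int_\Omega(1-\alpha u)y_t^2\dx+c^2\|y\|_V^2$. Since $V\subset L^4$,
\begin{align*}
e'+2\nu\|y_t\|_V^2&=2\alpha\int_\Omega yv_{tt}y_t\dx+\alpha\int_\Omega(u_t+2v_t)y_t^2\dx\\
&\le2\nu\|y_t\|_V^2+C\big(\|v_{tt}\|_2^2+\|u_t\|_\infty+\|v_t\|_\infty\big)e .
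\end{align*}
The coefficient of $e$ is locally integrable and $e(0)=0$. Gronwall's lemma gives $y=0$.
\end{proof}

\section{Approximation of the fractal Westervelt problem by prefractal problems}\label{SecA}
\subsection{Self-similar boundaries and polyhedral approximations}
We recall the setting of~\cite[Section~6]{DRT}. Let $K_0$ be a face of a polyhedron $\Omega_0$, normalized by $\mathcal H^{n-1}(K_0)=1$. Let $\psi_1,\dots,\psi_N$ be similitudes with ratios $d_i\in\,]0,1[$ and attractor $K$. For a word $w=(w_1,\dots,w_m)$ of length $|w|=m$, put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_m}$ and $d_w=d_{w_1}\cdots d_{w_m}$. Set
$$K_m=\bigcup_{|w|=m}\psi_w(K_0),\qquad D=\sum_{i=1}^Nd_i^{n-1},\qquad\pi_w=d_w^{n-1}D^{-|w|}.$$

\begin{assumption}[Self-similar face]
Each $K_m$ is a polyhedral surface, made of the non-overlapping faces $\psi_w(K_0)$, with the same $(n-2)$-dimensional boundary as $K_0$. The open set condition holds: for some bounded open $O\ne\emptyset$, the sets $\psi_i(O)$ are disjoint subsets of $O$.
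\end{assumption}
\begin{assumption}[Uniform domains]
Replacing $K_0$ in $\partial\Omega_0$ by $K_m$ or by $K$ gives the boundaries of bounded $(\eps,\infty)$-domains $\Omega_m$ and $\Omega$, with a common $\eps$. Their characteristic functions converge, that is, $G_m:=\Omega_m\triangle\Omega$ satisfies $|G_m|\to0$.
\end{assumption}

Both assumptions are in force from now on. Let $\mu_m=D^{-m}\mathcal H^{n-1}|_{K_m}$, and let $\mu$ be the self-similar probability measure on $K$ with weights $\pi_i$~\cite{Hut}. Denoting image measures by $(\psi_w)_*$, we have for every $k$
\begin{equation}\label{Self}
\mu_k=\sum_{|w|=k}\pi_w(\psi_w)_*\mu_0,\qquad\mu_{k+1}=\sum_{|w|=k}\pi_w(\psi_w)_*\mu_1,\qquad\mu=\sum_{|w|=k}\pi_w(\psi_w)_*\mu .
\end{equation}

The Robin part of $\partial\Omega$ is $K$, with the measure $\mu$. That of $\partial\Omega_m$ is $K_m$, with the measure $\mu_m$, which amounts to the coefficient $a_m=aD^{-m}$ for the surface measure. The other faces do not move. They carry the measure $\mathcal H^{n-1}$ and are divided into a fixed Dirichlet part $\Gamma_D$ of positive measure and a Neumann part.

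By orthogonal projection, a flat face is the only surface of least area spanning its boundary. Hence $D=\mathcal H^{n-1}(K_1)>1$ unless $K_1=K_0$. In the latter case $\Omega_m=\Omega$ and $\mu_m=\mu$, and all that follows holds with $\delta_m=0$. So we suppose that $D>1$.

\subsection{Norm convergence of the boundary integrals}
\begin{theorem}\label{ThKey}
There is a constant $C$ such that, with $\delta_m=C(m+1)D^{-m}$,
\begin{equation}\label{W11}
\Big|\int g\dd\mu_m-\int g\dd\mu\Big|\le\delta_m\int_{\R^n}|\nabla g|\dx\qquad(g\in C_c^1(\R^n),\ m\ge0).
\end{equation}
Consequently $\Omega$ is Sobolev admissible, and for $u,v\in H^1(\R^n)$
\begin{equation}\label{Robin}
\Big|\int_{K_m}uv\dd\mu_m-\int_Kuv\dd\mu\Big|\le\delta_m\|u\|_{H^1(\R^n)}\|v\|_{H^1(\R^n)} .
\end{equation}
\end{theorem}
\begin{proof}
Take an open ball $B$ centered at $0$, of radius $R$ so large that $B\supset K_0\cup K\cup O$ and $\psi_i(B)\subset B$ for all $i$. The sets $K_0$ and $K_1$ consist of finitely many flat compact pieces of $B$. Integration along short normal segments gives $\int|g|\dd(\mu_0+\mu_1)\le C\int_B(|g|+|\nabla g|)\dx$. Since $\mu_1-\mu_0$ annihilates constants, we may subtract from $g$ its mean on $B$. The Poincar\'e inequality in the ball then gives
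$$\Big|\int g\dd(\mu_1-\mu_0)\Big|\le C_0\int_B|\nabla g|\dx .$$
Apply this to each $g\circ\psi_w$. By~\eqref{Self} and a change of variables,
\begin{equation}\label{Step}
\Big|\int g\dd(\mu_{k+1}-\mu_k)\Big|\le\frac{C_0}{D^k}\sum_{|w|=k}d_w^{n-1}\int_B|\nabla(g\circ\psi_w)|\dx=\frac{C_0}{D^k}\sum_{|w|=k}\int_{\psi_w(B)}|\nabla g|\dx .
\end{equation}

A point $x$ lies in at most $C(k+1)$ of these balls $\psi_w(B)$. Indeed, consider those which contain $x$ and satisfy $2^{-j-1}<d_w\le2^{-j}$. The corresponding sets $\psi_w(O)$ are disjoint, lie within distance $2^{1-j}R$ of $x$, and have volume at least $2^{-(j+1)n}|O|$. So there are at most $4^n|B|/|O|$ of them. Only the integers $0\le j\le k\log_2(1/\min_id_i)$ occur, which proves the claim.

Thus~\eqref{Step} is at most $C(k+1)D^{-k}\|\nabla g\|_1$. By~\eqref{Self}, $|\int g\dd(\mu-\mu_k)|$ is bounded by the largest oscillation of $g$ on a ball $\psi_w(B)$ with $|w|=k$, which tends to $0$. Summing over $k\ge m$ proves~\eqref{W11}.

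Taking $m=0$ and a cut-off function of $B_r(x)$ gives $\mu(B_r(x))\le Cr^{n-1}$, so $\Omega$ is Sobolev admissible. Taking $g=uv$ gives~\eqref{Robin} for $u,v\in C_c^\infty(\R^n)$. The general case follows by density, with $m$ fixed.
\end{proof}

\begin{remark}
The proof also applies to mixtures, such as the Koch mixtures of~\cite{Cap2}, where the system used at step $k$ is chosen from a finite family with a common open set $O$ and has area factor $D_k>1$. In~\eqref{Step} one replaces $D^k$ by $D_1\cdots D_k$, and $C_0$ by its maximum over the family.
\end{remark}

\subsection{Convergence of the forms and of the solutions}
Let $\Omega^*$ be an extension domain containing $\Omega$ and all $\Omega_m$, for example a Sobolev admissible one or $\R^n$ itself. Let $f\in L^2(\R_+\times\Omega^*)$ and
\begin{equation}\label{Hspace}
H(\Omega^*)=H^1(\R_+;H^1(\Omega^*))\cap H^2(\R_+;L^2(\Omega^*)).
\end{equation}
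The norm of $H(\Omega^*)$ controls $v$ in $L^\infty(L^6)$, $v_t$ in $L^\infty(L^2)\cap L^2(L^6)$ and $v_{tt}$ in $L^2(L^2)$. By H\"older's inequality,
\begin{equation}\label{PhiB}
\|\Phi(v)\|_{L^2(\R_+;L^{3/2}(\Omega^*))}\le C\|v\|_{H(\Omega^*)}^2 .
\end{equation}
For $v\in H(\Omega^*)$ and $\phi\in L^2(\R_+;H^1(\Omega^*))$ we can thus define
\begin{align*}
F_m[v,\phi]={}&\int_0^\infty\!\!\int_{\Omega_m}\big[(v_{tt}-\alpha\Phi(v)-f)\phi+\nabla(c^2v+\nu v_t)\cdot\nabla\phi\big]\dx\dt\\
&+a\int_0^\infty\!\!\int_{K_m}(c^2v+\nu v_t)\phi\dd\mu_m\dt,
\end{align*}
and $F[v,\phi]$ by the same formula with $\Omega$, $K$, $\mu$. The sign of $f$ is chosen so that these are the left-hand sides of~\eqref{Weak}.

\begin{definition}[Mosco convergence~\cite{Mos}]
Functionals $J_m$ on a Hilbert space $M$-converge to $J$ if, for every $u$,
\begin{enumerate}
\item (lim sup condition) $\limsup J_m[v_m]\le J[u]$ for some sequence $v_m\to u$;
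\item (lim inf condition) $\liminf J_m[v_m]\ge J[u]$ for every sequence $v_m\rightharpoonup u$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{ThMosco}
Let $\phi\in L^2(\R_+;H^1(\Omega^*))$.
\begin{enumerate}
\item[(i)] $F_m[\cdot,\phi]\to F[\cdot,\phi]$ uniformly on bounded subsets of $H(\Omega^*)$.
\item[(ii)] If $v_m\rightharpoonup u$ in $H(\Omega^*)$, then $F_m[v_m,\phi]\to F[u,\phi]$.
\item[(iii)] $F_m[\cdot,\phi]$ $M$-converges to $F[\cdot,\phi]$ in $H(\Omega^*)$. Extended by $+\infty$ to $L^2(\R_+\times\Omega^*)$, the functionals satisfy there the lim sup condition, and the lim inf condition for all sequences bounded in $H(\Omega^*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The volume terms of $F_m$ and $F$ differ by integrals over $G_m$, which we estimate by~\eqref{PhiB} and H\"older's inequality. For the boundary terms we extend $v$ and $\phi$ from $\Omega^*$ to $\R^n$ and integrate~\eqref{Robin} in time. For $\|v\|_{H(\Omega^*)}\le\rho$ this gives
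\begin{equation}\label{Unif}
|F_m[v,\phi]-F[v,\phi]|\le C_{\rho,f}\Big(\|\mathbf 1_{G_m}\nabla\phi\|_{L^2(L^2)}+\big(|G_m|^{1/6}+\delta_m\big)\|\phi\|_{L^2(H^1)}\Big).
\end{equation}
The right-hand side tends to $0$, since $\delta_m\to0$, $|G_m|\to0$ and $\int_0^\infty|\nabla\phi|^2\dt\in L^1(\Omega^*)$.

(ii) By (i) it suffices to show that $F[v_m,\phi]\to F[u,\phi]$. Apart from the term with $\Phi$, the functional $F[\cdot,\phi]$ is affine and continuous, hence weakly continuous. The sequence $(v_m)$ is bounded in $H^1(\R_+\times\Omega)$, so Rellich's theorem gives $v_m\to u$ in $L^2$ on compact subsets of $]0,\infty[\,\times\Omega$. Therefore $\Phi(v_m)=\frac12(v_m^2)_{tt}\to\Phi(u)$ in the sense of distributions. By the bound~\eqref{PhiB}, this convergence is weak in $L^2(\R_+;L^{3/2}(\Omega))$, and we can test it against $\phi\in L^2(\R_+;L^3(\Omega))$.

(iii) Constant sequences give the lim sup conditions. A sequence which is bounded in $H(\Omega^*)$ and converges weakly in $L^2$ converges weakly in $H(\Omega^*)$. So (ii) gives the lim inf conditions.
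\end{proof}

We turn to the solutions, with $p=2$. Let $E_m$ and $E$ be the extension operators of Theorem~\ref{ThJones} for $\Omega_m$ and $\Omega$. They are bounded uniformly in $m$.

\begin{theorem}\label{ThConv}
The constants $C_1$ and $r_*$ of Theorem~\ref{ThWP} can be chosen the same for $\Omega$ and all $\Omega_m$. Let $u_m$ and $u$ be the solutions it then provides on $\Omega_m$ and $\Omega$ for data $(f,u_{0,m},u_{1,m})$ and $(f,u_0,u_1)$. Suppose that
$$(E_mu_{j,m})|_\Omega\rightharpoonup u_j\quad\text{in }H^1(\Omega),\qquad j=0,1.$$
Then $(E_mu_m)|_{\Omega^*}$ is bounded in $H(\Omega^*)$, and each of its weak limit points $u^*$ satisfies $u^*|_\Omega=u$. In particular $(E_mu_m)|_\Omega\rightharpoonup u$ in $H(\Omega)$.
\end{theorem}
\begin{proof}
We extend $f$ by zero and take $\Omega^*=\R^n$; the general case follows by restriction. Let $W$ be the closed subspace of $H^1(\R^n)$ of functions with zero trace on $\Gamma_D$. Restriction maps $W$ to $V(\Omega_m)$ and to $V(\Omega)$, while $E_m$ and $E$ map these spaces back into $W$.

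\textbf{Uniform constants.} Suppose that the Poincar\'e constants of the spaces $V(\Omega_m)$ are unbounded. Along a subsequence there are $v_m\in V(\Omega_m)$ with $\|v_m\|_2=1$ and $\|\nabla v_m\|_2\to0$, such that $E_mv_m$ tends to some $v\in W$ weakly in $H^1(\R^n)$ and strongly in $L^2_{\rm loc}$. The domains lie in a fixed ball and $|G_m|\to0$, so
$$\|v\|_{L^2(\Omega)}=1,\qquad\int_\Omega|\nabla v|^2\dx=\lim\int_{\Omega_m}\nabla v_m\cdot\nabla v\dx=0 .$$
This contradicts the Poincar\'e inequality on $V(\Omega)$. Using $E_m$ and $H^1(\R^n)\subset L^6(\R^n)$, we deduce that~\eqref{Sob} holds with a common $S$. Theorems~\ref{ThLin} and~\ref{ThWP} then give common $C_1$ and $r_*$.

\textbf{Identification of the limit.} Let $A_m$ be the operator $A$ of $\Omega_m$, and let $h_m$ be $A_mu_m$ extended by zero. Since $\|u_m\|_{X^2}\le2r_*$, the sequence $E_mu_m$ is bounded in $H(\R^n)$ and $h_m$ is bounded in $H^1(\R_+;L^2(\R^n))$. Consider a subsequence along which they converge weakly to $u^*$ and $h$. Then $u^*$ takes its values in $W$. For $\phi\in L^2(\R_+;W)$ we have
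$$F_m[E_mu_m,\phi]=0,\qquad\int_0^\infty(u_m,\phi)_{V(\Omega_m)}\dt=\int_0^\infty\!\!\int_{\Omega_m}h_m\phi\dx\dt .$$
We pass to the limit, by Theorem~\ref{ThMosco} in the first identity and by~\eqref{Robin} and $|G_m|\to0$ in the second:
$$F[u^*,\phi]=0,\qquad\int_0^\infty(u^*,\phi)_{V(\Omega)}\dt=\int_0^\infty\!\!\int_\Omega h\phi\dx\dt .$$
The second identity says that $A(u^*|_\Omega)=h|_\Omega$, so $u^*|_\Omega\in X^2$. The first is~\eqref{Weak}. The map $v\mapsto(v(0),v_t(0))$ is linear and bounded from $H(\Omega)$ to $L^2(\Omega)^2$, so the initial values of $u^*|_\Omega$ are $u_0$ and $u_1$. The uniqueness in Theorem~\ref{ThWP} gives $u^*|_\Omega=u$.
\end{proof}

\begin{remark}
Outside $\Omega$ the limit depends on the extension operators, and the proof in~\cite{DRT} also passes to a subsequence. The whole sequence converges weakly in $H(\Omega^*)$, to $Eu$, if one uses the uniformly bounded extension operators
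$$\widetilde E_mv=P_mv+E_m\big(v-(P_mv)|_{\Omega_m}\big),\qquad P_mv=E\big((E_mv)|_\Omega\big).$$
Indeed, $P_mu_m\rightharpoonup Eu$ by Theorem~\ref{ThConv}. The function $u_m-(P_mu_m)|_{\Omega_m}$ vanishes outside $G_m$ and is bounded in $L^2(L^6)$, so it tends to $0$ in $L^2(L^2)$. Its image under $E_m$ does too and, being bounded in $H(\R^n)$, tends weakly to $0$ there.
\end{remark}

\appendix
\section{Failure of the Mosco convergence in $L^2$}\label{App}
The boundedness in Theorem~\ref{ThMosco}(iii) cannot be dropped. For $\phi=0$ the extended functionals equal $0$ on the dense subspace $H(\Omega^*)$ of $L^2(\R_+\times\Omega^*)$ and $+\infty$ elsewhere. So the lim inf condition fails at every $u\notin H(\Omega^*)$.

It also fails at $u=0$ for nonzero test functions. Let $U$ be a ball with $\overline U\subset\Omega$. For large $m$ it does not meet $\partial\Omega_m$, since $K_m\to K$ in the Hausdorff distance, and then $U\subset\Omega_m$, since $|G_m|\to0$. Take $0\ne\phi\in C_c^\infty(]0,\infty[\,\times U)$. For large $m$, integration by parts gives
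$$F_m[v,\phi]=F[0,\phi]+\iint v\,(\phi_{tt}-c^2\Delta\phi+\nu\Delta\phi_t)\dx\dt-\frac\alpha2\iint v^2\phi_{tt}\dx\dt .$$
The open set $\{\phi_{tt}>0\}$ is not empty. Let $\chi\ne0$ be smooth and compactly supported in it, and put $v_m=\chi\sin(mt)$. Then $v_m\rightharpoonup0$ in $L^2(\R_+\times\Omega^*)$, whereas
$$\lim_{m\to\infty}F_m[v_m,\phi]=F[0,\phi]-\frac\alpha4\iint\chi^2\phi_{tt}\dx\dt<F[0,\phi].$$

\end{document}
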